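\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\def\ZZ{{\mathbf Z}}
\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{SUBGROUPS AND HOMOLOGY OF GAUSSIAN GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free product of any countable torsion-free group with a free
group of rank two is a Gaussian group. So torsion is the only obstruction to
embedding a countable group in a Gaussian group. We also show that every
countable connected complex has the homology of a Gaussian group, and that
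finitely generated Gaussian monoids give groups with Dehn function~$n^\rho$
for every rational $\rho>2$.
\end{abstract}

\maketitle

\section*{Introduction}

A monoid is Gaussian if it is cancellative, if left and right divisibility are
well founded, and if any two elements have a left and a right least common
multiple (lcm). Its group of fractions is then called a Gaussian group. We
follow~\cite{DL}, where finite generation is not part of the definition. The
notion goes back to Dehornoy and Paris~\cite{DP}, whose models were the braid
groups and the spherical Artin groups. Dehornoy proved that Gaussian groups are
torsion-free~\cite{De}. Dehornoy and Lafont constructed explicit free
resolutions for all of them, and deduced that the group is of type~$F\!L$ when
the monoid is finitely generated~\cite{DL}.

To measure the scope of these results, one has to know which groups are
Gaussian, or at least embed in a Gaussian group. Progress has come one family
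at a time, usually through Garside structures of finite or infinite type.
Bessis found such a structure on free groups~\cite{Be}. McCammond and Sulway
embedded the Euclidean Artin groups in Garside groups of infinite
type~\cite{MS}. Haettel and Huang showed that $H\times\ZZ$ is a Garside group
for most surface groups~$H$, for some small cancellation groups, and for a
class of non-spherical Artin groups~\cite{HH}. All these constructions rely on
special features of the group under study.

Here we determine the countable subgroups of Gaussian groups completely. It
turns out that Dehornoy's theorem has a converse.

\begin{thrm}\label{T:Main}
Assume that $H$ is a countable torsion-free group. Then $H*\ZZ*\ZZ$ is a
Gaussian group. If $H$ maps onto~$\ZZ$, then $H*\ZZ$ is a Gaussian group. In
both cases the monoid can be chosen so that each element has finitely many
divisors.
\end{thrm}

\begin{coro}
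A countable group embeds in a Gaussian group if and only if it is torsion-free.
\end{coro}

The same method shows that the homology of Gaussian groups is subject to no
constraint.

\begin{thrm}\label{T:Homo}
Assume that $Y$ is a countable connected CW-complex. Then there exist a
countable Gaussian group~$G$ and a map $K(G,1)\to Y$ that induces an
isomorphism in homology for every system of local coefficients on~$Y$.
\end{thrm}

In general the monoids in these theorems cannot be finitely generated, because
of the finiteness theorem of~\cite{DL}, and we do not claim that they have a
Garside element. However, the construction also applies in finite type.
Garside groups satisfy a quadratic isoperimetric inequality~\cite{DP,Dg}, and
it is noted in~\cite{DL} that all finitely generated Gaussian monoids known at
the time were Garside. No fixed polynomial bound holds for the larger class.

\begin{thrm}\label{T:Dehn}
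For all integers $r>m\ge2$, there exists a finitely generated Gaussian monoid
whose group of fractions has Dehn function equivalent to~$n^{2\log_m r}$.
\end{thrm}

The difficulty in Theorem~\ref{T:Main} is to create lcm's without destroying
well-foundedness. We do this in two stages. In the first, we let $H$ act on a
combinatorial horoball~$X$ of Groves and Manning~\cite{GM}, and we complete an
ordering of~$X\times\ZZ$ to a lattice by MacNeille's method of cuts. The
hyperbolicity of~$X$ forces the intervals of this lattice to be finite. This is
an order-theoretic analogue of Lang's theorem on injective hulls of hyperbolic
groups~\cite{La}, see also~\cite{Ma}. The link between lattices and injective
spaces is developed by Haettel in~\cite{Ha}.

The action so obtained is free but has infinitely many orbits, whereas a
Gaussian structure corresponds to a simply transitive action. In the second
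stage, we merge the orbits by gluing lattices along bi-infinite chains. The
closest earlier construction is that of Picantin, who studied cyclic amalgams
and HNN extensions of Garside groups~\cite{Pb}. Our chains need not come from
central elements, and those used for Theorem~\ref{T:Main} have trivial
stabilizers. The groups of Theorem~\ref{T:Dehn} are variants of the snowflake
groups of Brady and Bridson~\cite{BB}, see also~\cite{BBFS}, and the
computation of their Dehn function follows the ideas of those papers.

Section~\ref{S:Latt} contains the first stage. The gluing operation is
introduced in Section~\ref{S:Glue}. In Section~\ref{S:Free} we apply it to free
products and prove Theorems~\ref{T:Main} and~\ref{T:Homo}.
Section~\ref{S:Fini} is devoted to Theorem~\ref{T:Dehn}.

\section{Groups acting on lattices}\label{S:Latt}

\subsection{Lattices and Gaussian groups}

Lattices are nonempty and need not have a least or a greatest element. Groups
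act on them by order automorphisms. We write $[x,y]$ for the interval
$\{z : x\le z\le y\}$, and $\#[x,y]$ for its cardinality.

\begin{defi}
We say that a group is \emph{strongly Gaussian} if it is equipped with a
left-invariant lattice ordering in which all intervals are finite.
\end{defi}

A group acting simply transitively on a lattice with finite intervals is thus
strongly Gaussian. The following dictionary is standard, compare~\cite{Ru}.

\begin{lemm}\label{L:Dict}
Assume that $G$ is strongly Gaussian. Then $M=\{g\in G: g\ge1\}$ is a Gaussian
monoid with group of fractions~$G$, and each element of~$M$ has finitely many
left and right divisors.
\end{lemm}

\begin{proof}
The relation $g\le h$ means $g^{-1}h\in M$. So $M$ is a submonoid of~$G$ with
no nontrivial invertible element, and $\le$ restricts to left divisibility
on~$M$. The left divisors of~$g$ form the finite set~$[1,g]$, and they are in
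bijection with its right divisors. The right lcm of $a$ and~$b$ is $a\vee b$.
An element~$g$ is a left multiple of~$a$ if and only if $g^{-1}\le a^{-1}$, so
the left lcm of $a$ and~$b$ is $(a^{-1}\wedge b^{-1})^{-1}$. Finally, each~$g$
in~$G$ equals $ab^{-1}$ with $a=g\vee1$ and $b=g^{-1}a$, which lie in~$M$.
\end{proof}

The group~$\ZZ$ is strongly Gaussian, and so is every Garside group, with the
ordering defined by left divisibility~\cite{Dg}.

\begin{defi}
A subset~$O$ of a lattice~$L$ is \emph{unbounded} if each element of~$L$ lies
between two elements of~$O$. An \emph{axis} of~$L$ is an unbounded chain that
is order-isomorphic to~$\ZZ$.
\end{defi}

\subsection{The lattice of a hyperbolic graph}

Let $X$ be a connected locally finite graph, which we identify with its vertex
set. We denote its metric by~$d$, and we fix a vertex~$o$.

\begin{defi}
A \emph{cone} is a function $\gamma_{x,s}:X\to\ZZ$ of the form
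$y\mapsto d(x,y)+s$, with $x\in X$ and $s\in\ZZ$. We denote by $L(X)$ the set
of all functions $X\to\ZZ$ that are the pointwise supremum of a nonempty family
of cones. It is ordered pointwise.
\end{defi}

Every $f$ in~$L(X)$ is $1$-Lipschitz and lies above a cone. Hence, for every
large enough integer~$R$, we have
\begin{equation}\label{E:Boun}
\gamma_{o,-R}\le f\le\gamma_{o,R}.
\end{equation}
It follows that $L(X)$ is a lattice. The join of two elements is their
pointwise maximum. Their meet is the supremum of all cones lying below both,
and such cones exist by~\eqref{E:Boun}. It also follows that the cones
$\gamma_{o,s}$, $s\in\ZZ$, form an axis, and that each~$f$ attains its minimum
on a nonempty finite set of vertices.

Now assume that $X$ is hyperbolic. Put
$(x|y)=\frac12\bigl(d(x,o)+d(o,y)-d(x,y)\bigr)$. By the thin triangle
condition~\cite[III.H.1]{BH}, there is an integer $\delta\ge0$ such that each
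geodesic triangle with vertices $o,x,y$ has the following two properties. The
two points of the sides $ox$ and~$oy$ at a given distance $r\le(x|y)$ from~$o$
are at most $\delta$ apart. The side~$xy$ contains a point at distance at most
$(x|y)+\delta$ from~$o$.

\begin{lemm}\label{L:Gate}
For each integer $R\ge0$, there is a finite set $B\subseteq X$ such that, for
all $x,y$ in~$X$, we have
\[
\min_{v\in B}\bigl(d(x,v)+d(v,y)\bigr)\le
\max\bigl(d(x,y),\ d(x,o)+d(o,y)-2R\bigr).
\]
\end{lemm}

\begin{proof}
Put $r=R+\delta$, and let $B$ be the ball of radius $r+\delta+1$ about~$o$. If
$(x|y)<r$, a geodesic from $x$ to~$y$ contains a vertex of~$B$, and the left
hand side is $d(x,y)$. Otherwise, let $v$ and~$v'$ be the vertices at
distance~$r$ from~$o$ on geodesics from~$o$ to $x$ and to~$y$. Then
\[
d(x,v)+d(v,y)\le d(x,v)+\delta+d(v',y)=d(x,o)+d(o,y)-2r+\delta,
\]
and we have $2r-\delta\ge2R$.
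\end{proof}

\begin{prop}\label{P:Hull}
Assume that $X$ is a connected, locally finite, hyperbolic graph. Then $L(X)$
is countable and its intervals are finite.
\end{prop}

\begin{proof}
It suffices to show that, for fixed~$R$, only finitely many elements~$f$
satisfy~\eqref{E:Boun}. Let $B$ be given by Lemma~\ref{L:Gate}. For each
cone~$\gamma$, define
\[
\widehat\gamma(y)=\min_{v\in B}\bigl(\gamma(v)+d(v,y)\bigr).
\]
We have $\gamma\le\widehat\gamma$, as $\gamma$ is $1$-Lipschitz. The
function~$\widehat\gamma$ depends only on the restriction of~$\gamma$ to~$B$.
So the cones with $|\gamma(o)|\le R$ give rise to a finite set~$\Phi$ of
functions~$\widehat\gamma$.

Let $f$ satisfy~\eqref{E:Boun}. A cone~$\gamma\le f$ satisfies
$\gamma(o)\le R$, and a cone with $\gamma(o)<-R$ lies below~$\gamma_{o,-R}$.
Hence $f$ is the supremum of the cones $\gamma\le f$ with $|\gamma(o)|\le R$.
For such a cone, Lemma~\ref{L:Gate} gives
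\[
\widehat\gamma(y)\le\max\bigl(\gamma(y),\ \gamma(o)+d(o,y)-2R\bigr)
\le\max\bigl(f(y),\ d(o,y)-R\bigr)=f(y).
\]
Therefore $f$ is the supremum of a subset of~$\Phi$.
\end{proof}

\subsection{Free actions}

\begin{prop}\label{P:Acti}
Assume that $H$ is a countable torsion-free group.

(i) The group $H$ acts freely on a countable lattice with finite intervals, in
such a way that some axis meets each orbit at most once and misses infinitely
many orbits.

(ii) If $H$ maps onto~$\ZZ$, then $H$ acts freely on a countable lattice with
finite intervals, in such a way that there are infinitely many orbits and one
of them contains an axis.
\end{prop}

\begin{proof}
Embed $H$ in a finitely generated group~$\Gamma$, see~\cite{HNN}, and fix a
word metric~$d_\Gamma$. Let $X$ be the graph on $\Gamma\times\NN$ in which
$(g,k)$ is joined to $(g,k+1)$, and to $(g',k)$ whenever
$0<d_\Gamma(g,g')\le2^k$. This is the combinatorial horoball based on the
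Cayley graph of~$\Gamma$. It is connected and locally finite. It is hyperbolic,
as is the combinatorial horoball based on any connected graph~\cite{GM}. The
group~$H$ acts freely on its vertices and preserves the second coordinate,
which we call the depth. Take $o=(1,0)$.

For each homomorphism $\phi:H\to\ZZ$, the formula
\[
(h\cdot f)(x)=f(h^{-1}x)+\phi(h)
\]
defines an action of~$H$ on~$L(X)$. If $h$ fixes~$f$, it preserves the nonempty
finite set on which $f$ is minimal. So $h$ has finite order, and we get $h=1$.
Thus the action is free. Moreover, cones whose apexes have different depths lie
in different orbits, so there are infinitely many orbits.

For~(i), take $\phi=0$. The minimum value of a function is then constant on
orbits, so the axis $\{\gamma_{o,s}:s\in\ZZ\}$ meets each orbit at most once.
It misses the orbits of all cones with apex of positive depth.

For~(ii), choose $a$ in~$H$ and~$\phi$ with $\phi(a)>d(o,ao)$. This is possible
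by taking a multiple of a surjection onto~$\ZZ$. With $\gamma=\gamma_{o,0}$, we
have $a\cdot\gamma\ge\gamma+1$. The action commutes with the addition of
constants, so we obtain $a^n\cdot\gamma\ge\gamma+n$ and
$a^{-n}\cdot\gamma\le\gamma-n$ for $n\ge0$. Hence
$\{a^n\cdot\gamma:n\in\ZZ\}$ is an axis.
\end{proof}

\section{Gluing along axes}\label{S:Glue}

\subsection{Trees of lattices}

\begin{defi}
A \emph{tree of lattices} consists of a tree~$T$, a lattice~$L_v$ for each
vertex~$v$, and, for each edge $e=\{v,w\}$, an order isomorphism between an
axis of~$L_v$ and an axis of~$L_w$. Its \emph{amalgam}~$L_T$ is obtained from
the disjoint union of the~$L_v$ by making these identifications. It is equipped
with the transitive relation~$\le$ generated by the orderings of the~$L_v$. We
write $C_e$ for the common axis associated with~$e$.
\end{defi}

\begin{lemm}\label{L:Amal}
The amalgam of a tree of lattices is a lattice. Moreover:

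(i) For each subtree~$S$, the amalgam~$L_S$ is a sublattice of~$L_T$, and each
axis of~$L_S$ is an axis of~$L_T$.

(ii) Let $e_1,\ldots,e_n$ be the path from $v$ to~$w$ in~$T$, with $n\ge1$. If
$x\in L_v$ and $y\in L_w$ satisfy $x\le y$, there exist $c_i\in C_{e_i}$ with
$x\le c_1\le\cdots\le c_n\le y$.
\end{lemm}

\begin{proof}
First consider two lattices $P$ and~$Q$ glued along an axis~$C$. Keep the
orderings of $P$ and~$Q$. For $x$ in one lattice and $y$ in the other, declare
$x\le y$ when $x\le c\le y$ holds for some $c$ in~$C$. As $P$ and~$Q$ induce
the same ordering on~$C$, this is a partial ordering which restricts to the
given ones. It is therefore the relation of the amalgam.

For $x$ in $P\cup Q$, let $x^+$ be the least element of~$C$ above~$x$. It
exists because $C$ is an axis. Let $x,y$ belong to~$P$. An upper bound of $x$
and~$y$ in~$Q$ lies above the larger of $x^+$ and~$y^+$, hence above the join
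of $x$ and~$y$ in~$P$. So that join is also their join in~$P\cup Q$. The same
holds for~$Q$.

Now take $x$ in~$P$ and $y$ in~$Q$. As $C$ is a chain, we may assume
$x^+\le y^+$ by symmetry. Let $j$ be the join of $x^+$ and~$y$ in~$Q$. It is an
upper bound of $x$ and~$y$, and it satisfies $j\le y^+$. An upper bound of $x$
and~$y$ in~$Q$ lies above $x^+$ and~$y$, hence above~$j$. An upper bound in~$P$
lies above~$y^+$, hence above~$j$. So $j$ is the join of $x$ and~$y$.

Meets are treated symmetrically. Each element of $P\cup Q$ lies between two
elements of~$C$, so the axes of $P$ and of~$Q$ remain axes.

For a finite tree, the lattice property and~(i) follow by attaching one vertex
at a time, starting from~$S$. For~(ii), cut the tree at~$e_1$ and apply the
case of two lattices. This gives $x\le c_1\le y$ with $c_1\in C_{e_1}$, and one
continues from~$c_1$. Finally, an arbitrary amalgam is the directed union of
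the amalgams of its finite subtrees, each of which is a sublattice of the
larger ones.
\end{proof}

\subsection{Finiteness of intervals}

When $T$ is infinite, the intervals of~$L_T$ may be infinite even though those
of each~$L_v$ are finite. We shall use the following criterion.

\begin{defi}
A \emph{segment} is a triple $(e,c,c')$, where $e$ is an edge of~$T$ and $c<c'$
belong to~$C_e$. It \emph{covers} the segment $(f,b,b')$ if $e$ and~$f$ are
distinct edges with a common vertex~$v$, and $c\le b<b'\le c'$ holds in~$L_v$.
\end{defi}

\begin{lemm}\label{L:Fini}
Assume that each $L_v$ has finite intervals, and that the following conditions
hold:

(I) For each vertex~$v$ and all $x<y$ in~$L_v$, only finitely many edges~$e$
at~$v$ satisfy $x,y\in C_e$;

(II) There is no infinite sequence of segments, each covering the next, whose
edges form a geodesic ray in~$T$.

Then $L_T$ has finite intervals.
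\end{lemm}

\begin{proof}
When two lattices are glued along~$C$, each interval is contained in an
interval with endpoints in~$C$, and the latter is the union of an interval of
each lattice. By induction, $L_S$ has finite intervals for every finite
subtree~$S$.

Let $x\le y$ belong to~$L_T$, and choose a finite subtree~$S$ with
$x,y\in L_S$. It remains to count the elements~$z$ of $[x,y]$ outside~$L_S$.
Given such a~$z$, choose a vertex~$w$ with $z\in L_w$, as close to~$S$ as
possible. Let $e_1,\ldots,e_n$ be the path from $S$ to~$w$.
Lemma~\ref{L:Amal}(ii) gives $c_i,c_i'$ in~$C_{e_i}$ with
\begin{equation}\label{E:Nest}
x\le c_1\le\cdots\le c_n\le z\le c_n'\le\cdots\le c_1'\le y.
\end{equation}
The choice of~$w$ implies $z\notin C_{e_n}$, whence $c_n<c_n'$. So the triples
$(e_i,c_i,c_i')$ are segments, each covering the next.

The elements $c_1,c_1'$ lie in a finite interval of~$L_S$, so, by~(I), there
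are finitely many possibilities for the first segment. For the same reason,
each segment covers finitely many segments. By~(II) and K\"onig's lemma, only
finitely many sequences of segments arise as above. Each of them confines~$z$
to the finite interval $[c_n,c_n']$ of~$L_w$.
\end{proof}

\subsection{Cyclic amalgams}

An element~$u$ of a strongly Gaussian group will be called \emph{cofinal} if
$u>1$ holds and the subgroup~$\langle u\rangle$ is an axis.

\begin{prop}\label{P:Cycl}
Assume that $A$ and $B$ are strongly Gaussian groups, and that $u\in A$ and
$v\in B$ are cofinal. Then $G=A*_{u=v}B$ is strongly Gaussian. It contains $A$
and~$B$ as sublattices, and their cofinal elements are cofinal in~$G$.
Moreover, if an interval $[x,y]$ of~$A$ has fewer elements than the interval
$[1,u]$ of~$A$, then it coincides with the interval $[x,y]$ of~$G$.
\end{prop}

\begin{proof}
Let $T$ be the Bass--Serre tree of~$G$. Its vertices $gA$ and~$gB$ are lattices
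by translation, and the edge $g\langle u\rangle$ is a common axis of its two
ends. The amalgam is the set~$G$, with a left-invariant ordering.

Condition~(I) holds because distinct edges have disjoint axes. Define the
length of a segment with endpoints $gu^i<gu^j$ to be $j-i$. In the lattice at a
given vertex, the cardinality of the interval spanned by a segment is a
strictly increasing function of its length. If one segment covers another, they
lie on disjoint axes, so the inclusion between their intervals is proper and
the length decreases. This proves~(II), and Lemmas~\ref{L:Amal}
and~\ref{L:Fini} apply.

Finally, if the interval $[x,y]$ of~$G$ leaves~$A$, then \eqref{E:Nest} shows
that it contains two elements of a coset $a\langle u\rangle$ with $a\in A$. The
interval $[x,y]$ of~$A$ then contains a translate of~$[1,u]$.
\end{proof}

\section{Free products}\label{S:Free}

\subsection{Sparse axes}

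To obtain a free product, we glue along axes with trivial stabilizer. Their
translates may overlap, so the argument of Proposition~\ref{P:Cycl} no longer
gives~(II). We shall recover it by letting the gaps of the axes grow rapidly.

\begin{defi}
Let $L$ be a lattice with finite intervals. An axis $(c_i)_{i\in\ZZ}$, indexed
increasingly, is \emph{sparse} if, for each $n\ge1$, we have
\[
\#[c_{n-1},c_n]>\#[c_{1-n},c_{n-1}]
\quad\text{and}\quad
\#[c_{-n},c_{1-n}]>\#[c_{1-n},c_n].
\]
\end{defi}

In other words, when the points are listed in the order
$c_0,c_1,c_{-1},c_2,c_{-2},\ldots$, each new gap has more elements than the
interval spanned by all earlier points.

\begin{lemm}\label{L:Spar}
Assume that $L$ is a countable lattice with finite intervals and with no least
or greatest element. Let $(O_i)_{i\in\ZZ}$ be unbounded subsets of~$L$. Then
there is a sparse axis satisfying $c_i\in O_i$ for each~$i$.
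\end{lemm}

\begin{proof}
Enumerate $L$ as $p_1,p_2,\ldots$, and choose $c_0$ in~$O_0$. Assume that
$c_{1-n},\ldots,c_{n-1}$ have been chosen. There is a finite strictly
increasing chain starting at~$c_{n-1}$ with more than $\#[c_{1-n},c_{n-1}]$
elements. Choose $c_n$ in~$O_n$ above both~$p_n$ and the top of this chain.
Then choose $c_{-n}$ in~$O_{-n}$ symmetrically, below~$p_n$ and far enough
below~$c_{1-n}$.
\end{proof}

For integers $i<j$, let $\nu(i,j)=(p,\,j-i)$, where $p$ is the larger of the
positions of $i$ and~$j$ in the list $0,1,-1,2,-2,\ldots$. The map~$\nu$ is
injective. We compare its values lexicographically, which is a well-ordering.

\begin{lemm}\label{L:Comp}
For every sparse axis, $\nu(i,j)<\nu(i',j')$ implies
$\#[c_i,c_j]<\#[c_{i'},c_{j'}]$.
\end{lemm}

\begin{proof}
If the first coordinates agree, the two intervals share their later-listed
endpoint and extend to the same side of it, so the first is properly contained
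in the second. Otherwise, $[c_{i'},c_{j'}]$ contains the gap created by its
later-listed endpoint. This gap has more elements than the interval spanned by
all earlier points, which contains~$[c_i,c_j]$.
\end{proof}

\subsection{Merging orbits}

\begin{prop}\label{P:Merg}
Assume that a group~$H$ acts freely on a countable lattice~$L$ with finite
intervals, and that $(c_i)$ is a sparse axis whose points lie in pairwise
distinct orbits. Let $A$ be a nontrivial countable strongly Gaussian group.
Then $H*A$ acts freely on a countable lattice with finite intervals. This
action has one distinguished orbit, which contains an axis, and its other
orbits correspond bijectively to the $H$-orbits of~$L$ that contain no~$c_i$.
\end{prop}

\begin{proof}
As $A$ is nontrivial and acts transitively on itself, it has no least or
greatest element. By Lemma~\ref{L:Spar}, it has a sparse axis~$(a_i)$.

Put $G=H*A$, and let $T$ be its Bass--Serre tree. It has one edge for each $g$
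in~$G$, joining $gH$ to~$gA$. To the vertex~$gH$ we attach the copy~$gL$ of~$L$
in the induced $G$-set $G\times_HL$. To the vertex~$gA$ we attach the
lattice~$gA$. Along the edge~$g$, we identify $gc_i$ with~$ga_i$ for every~$i$.
This is a tree of lattices, and $G$ acts on its amalgam, which is countable.

Before the identifications, we have the free $G$-set $(G\times_HL)\sqcup G$.
The orbits~$Gc_i$ are pairwise distinct, and each of them is identified with
the orbit~$G$ by the equivariant bijection $gc_i\mapsto ga_i$. So the action on
the amalgam is free and its orbits are as stated. The distinguished orbit~$G$
contains~$(a_i)$, which is an axis by Lemma~\ref{L:Amal}.

It remains to check (I) and~(II). By translation, it suffices to consider the
vertices $H$ and~$A$. We treat the first, the argument for the second being
identical. Assume that $x<y$ lie on a translate of the axis, say $x=hc_i$ and
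$y=hc_j$. By Lemma~\ref{L:Comp}, the number $\#[x,y]$ determines $(i,j)$. As
the action is free, $h$ is then determined as well. This proves~(I).

Attach the value~$\nu(i,j)$ to the segment with indices $i<j$ on any edge.
Assume that the segment $(1,c_i,c_j)$ covers $(h,hc_{i'},hc_{j'})$, with
$h\ne1$. Then $h[c_{i'},c_{j'}]$ is contained in~$[c_i,c_j]$, and
Lemma~\ref{L:Comp} gives $\nu(i',j')\le\nu(i,j)$. In case of equality, we have
$(i',j')=(i,j)$. The two intervals then have the same finite cardinality, so
they coincide, and we get $hc_i=c_i$, contradicting freeness. So $\nu$
decreases strictly under covering, which proves~(II).
\end{proof}

\begin{prop}\label{P:Main}
Assume that $H$ is a countable torsion-free group which either maps onto~$\ZZ$
or has a nontrivial strongly Gaussian free factor. Then $H*A$ is strongly
Gaussian for every nontrivial countable strongly Gaussian group~$A$.
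\end{prop}

\begin{proof}
The group~$H$ acts freely on a countable lattice~$L$ with finite intervals and
infinitely many orbits, one of which contains an axis~$D$. In the first case,
this is Proposition~\ref{P:Acti}(ii). In the second case, write $H=H_0*A_0$
with $A_0$ nontrivial and strongly Gaussian. Apply Proposition~\ref{P:Acti}(i)
to~$H_0$, extract a sparse axis from the axis it provides by means of
Lemma~\ref{L:Spar}, and apply Proposition~\ref{P:Merg} to $H_0$ and~$A_0$.

We claim that every orbit of~$L$ is unbounded. Given $p$ and~$x$ in~$L$, choose
$b,b'$ in~$D$ with $b\le p$ and $x\le b'$. We have $b'=hb$ for some $h$ in~$H$,
whence $x\le hb\le hp$. Symmetrically, some translate of~$p$ lies below~$x$.

Now index the orbits bijectively as $(O_i)_{i\in\ZZ}$. Lemma~\ref{L:Spar} gives
a sparse axis that meets every orbit exactly once. By Proposition~\ref{P:Merg},
the group $H*A$ acts simply transitively on a lattice with finite intervals.
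\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Take $A=\ZZ$ in Proposition~\ref{P:Main}. Apply it to~$H$ if $H$ maps
onto~$\ZZ$, and to the torsion-free group $H*\ZZ$ in general. Then use
Lemma~\ref{L:Dict}.
\end{proof}

\begin{rema}
The free factor cannot be omitted altogether. In a lattice-ordered abelian
group, the roots of a positive element are positive. So a lattice ordering
of~$\QQ$ is never well founded on its positive cone, and $\QQ$ is not Gaussian.
\end{rema}

\subsection{Homology}

The free factors~$\ZZ$ contribute to~$H_1$. For Theorem~\ref{T:Homo}, we
replace them with acyclic groups.

\begin{lemm}\label{L:Circ}
There is a countable strongly Gaussian group~$K$ with the integral homology of
a circle, in which every class of $H_1(K,\ZZ)$ is represented by cofinal
elements~$u$ with $\#[1,u]$ arbitrarily large.
\end{lemm}

\begin{proof}
The monoid $M=\langle x,y\,;\,xyxyxyx=yy\rangle^+$ is a Garside
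monoid~\cite{Pa}. Let $K$ be its group of fractions. The relation abelianizes
to $4x+y=0$. In particular the relator is not a proper power, so the
presentation complex computes the homology of~$K$, see~\cite{Ly}. Hence $K$ has
the homology of a circle, and its abelianization $\phi:K\to\ZZ$ is given by
$\phi(x)=-1$ and $\phi(y)=4$. These values show that $\phi(M)=\ZZ$.

Some positive power~$z$ of the Garside element is central and
cofinal~\cite{Dg}. For $g$ in~$M$ and $N\ge1$, the element $u=gz^N$ satisfies
$u^n\ge z^{Nn}$ and $u^{-n}\le z^{-Nn}$ for $n\ge0$. So $u$ is cofinal and we
have $\#[1,u]>N$. For each~$N$, we can choose~$g$ so that $\phi(u)$ takes any
prescribed value.
\end{proof}

\begin{prop}\label{P:Acyc}
There is a nontrivial countable strongly Gaussian group~$A$ satisfying
$H_k(A,\ZZ)=0$ for all $k\ge1$.
\end{prop}

\begin{proof}
Take copies $K_1,K_2,\ldots$ of the group of Lemma~\ref{L:Circ}, and let $v_n$
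be a cofinal element of~$K_n$ with trivial class in $H_1(K_n,\ZZ)$. Using
Proposition~\ref{P:Cycl}, we define strongly Gaussian groups
\[
A_1=K_1,\qquad A_{n+1}=A_n*_{u_n=v_{n+1}}K_{n+1},
\]
where $u_n$ is chosen as follows. Fix an enumeration of each~$A_n$ when it is
constructed. Let $S_n$ be the finite subset of~$A_n$ formed by the first $n$
elements of each of $A_1,\ldots,A_n$. We take for~$u_n$ a cofinal element
of~$K_n$, hence of~$A_n$, which generates $H_1(K_n,\ZZ)$ and is such that
$[1,u_n]$ has more elements than any interval of~$A_n$ with endpoints in~$S_n$.

Let $A$ be the union of the~$A_n$. Each $A_n$ is a sublattice of the next, so
$A$ has a left-invariant lattice ordering. Any two elements $x\le y$ belong
to~$S_n$ for all large~$n$. By the last assertion of Proposition~\ref{P:Cycl},
the interval $[x,y]$ of~$A_n$ is then eventually constant. So $A$ is strongly
Gaussian.

Assume that $K_n\to A_n$ is an isomorphism in homology, as is true for $n=1$.
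Then so is $\langle u_n\rangle\to A_n$, and therefore so is
$K_{n+1}\to A_{n+1}$, by the Mayer--Vietoris sequence. Thus each~$A_n$ has the
homology of a circle, with $H_1$ generated by~$u_n$. As $u_n=v_{n+1}$ is
null-homologous in~$A_{n+1}$, the union is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Homo}]
We may assume that $Y$ is a countable simplicial complex. We use the
Kan--Thurston theorem~\cite{KT} in the form given by Leary~\cite{Le}. It
associates with each finite connected simplicial complex~$Y'$ a finite
aspherical complex and a map from the latter to~$Y'$. This map induces an
isomorphism in homology for all local coefficients on~$Y'$, and the
construction is compatible with inclusions. Exhausting~$Y$ by finite connected
subcomplexes, we obtain a map $K(H,1)\to Y$ with the same property. The
group~$H$ is the direct limit of a sequence of finitely generated torsion-free
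groups, so it is countable and torsion-free.

Let $A$ be as in Proposition~\ref{P:Acyc}. By Proposition~\ref{P:Main}, the
group $G=(H*A)*A$ is strongly Gaussian. The wedge
$K(H,1)\vee K(A,1)\vee K(A,1)$ is a~$K(G,1)$. Collapsing its two acyclic
summands induces an isomorphism in homology for all local coefficients
on~$K(H,1)$, and the composite map to~$Y$ is as required.
\end{proof}

\subsection{Applications}

The resolutions of~\cite{DL} do not require finite generation, so, by
restriction, they provide a free resolution over every countable torsion-free
group. In the other direction, the pathologies of torsion-free groups pass to
Gaussian groups.

\begin{coro}
(i) There is a finitely presented Gaussian group with unsolvable word problem.

(ii) There is a finitely presented Gaussian group that is not of
type~$F\!P_3$.

(iii) There are a field~$k$ and a Gaussian monoid~$M$ such that $kM$ has zero
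divisors.
\end{coro}

\begin{proof}
For (i) and~(ii), apply Theorem~\ref{T:Main} to a finitely presented
torsion-free group with unsolvable word problem~\cite{CM}, and to Stallings'
finitely presented torsion-free group whose third homology is not finitely
generated~\cite{St}.

For~(iii), start from a torsion-free group whose group algebra has zero
divisors, see~\cite{Iv}. Passing to a finitely generated subgroup and applying
Theorem~\ref{T:Main}, we obtain a Gaussian monoid~$M$ with group of
fractions~$G$, and nonzero $\alpha,\beta$ in~$kG$ with $\alpha\beta=0$. As $G$
is a group of left and of right fractions, there exist $g,g'$ in~$M$ such that
$g\alpha$ and $\beta g'$ lie in~$kM$.
\end{proof}

\begin{rema}
Every nontrivial Artin group~$H$ of finite rank maps onto~$\ZZ$. So $H*\ZZ$ is
Gaussian if and only if $H$ is torsion-free. The proof of the $K(\pi,1)$
conjecture in the recent preprint~\cite{OA} implies that this always holds.
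\end{rema}

\section{Finitely generated monoids}\label{S:Fini}

Fix integers $r>m\ge2$, and put $k=r-m$ and $\alpha=\log_mr>1$. Let $V$ be the
free abelian group on $x_1,\ldots,x_m$, with the coordinatewise ordering. Put
$c=x_1\cdots x_m$ and $u_i=cx_i^k$, so that $u_1\cdots u_m=c^r$. We shall prove
Theorem~\ref{T:Dehn} for the group
\[
G=\langle V,t_1,\ldots,t_m\ ;\ t_i^{-1}c\,t_i=u_i\ \text{ for }1\le i\le m\rangle.
\]

\subsection{The Gaussian structure}

\begin{prop}\label{P:Snow}
The $3m$ elements $x_i$, $t_i$, $t_i^{-1}c$ generate a Gaussian monoid whose
group of fractions is~$G$.
\end{prop}

\begin{proof}
Let $T$ be the barycentric subdivision of the Bass--Serre tree of~$G$. To the
vertex~$gV$ we attach the lattice~$gV$. To the midpoint of the edge from $gV$
to~$gt_iV$ we attach the chain
\[
\cdots<g<gt_i<gc<gct_i<gc^2<\cdots,
\]
which we call a strip. It is glued to~$gV$ along $g\langle c\rangle$, and
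to~$gt_iV$ along $g\langle c\rangle t_i=gt_i\langle u_i\rangle$. These are
axes, since all coordinates of $c$ and~$u_i$ are positive. The amalgam is the
set~$G$ with a left-invariant lattice ordering. By definition of this ordering,
its positive cone is generated by the stated elements.

Each element of~$G$ lies on the axes of only $2m$ edges, so (I) holds. Define
the length of a segment to be its number of steps along its axis. Assume that a
segment of length~$n$ covers one of length~$n'$. At a strip, the two axes are
interlaced, so we have $n'<n$. At a coset of~$V$, we have $w'^{\,n'}\le w^n$
for some $w,w'$ in $\{c,u_1,\ldots,u_m\}$. As $m\ge2$, some coordinate of~$w$
equals~$1$, whereas all coordinates of~$w'$ are at least~$1$. So we have
$n'\le n$. Strips and cosets alternate along a ray of~$T$, which proves~(II).
We conclude by Lemmas~\ref{L:Fini} and~\ref{L:Dict}.
\end{proof}

\subsection{The Dehn function}

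We take the $x_i$, $t_i$, $u_i$ and~$c$ as letters, and add the relations
defining $c$ and the~$u_i$ to the presentation. We view $V$ as
$\ZZ^m\subseteq\RR^m$, with the Euclidean norm, and write it additively when
convenient. The letter~$\kappa$ denotes constants that depend only on $m$
and~$r$.

Call $w$ a \emph{$V$-word} if it represents an element~$\overline w$ of~$V$.
Following its path in the Bass--Serre tree, we see that a nonempty $V$-word is
of one of three types:
\begin{enumerate}
\item[(a)] a single letter;
\item[(b)] a product of two nonempty $V$-words;
\item[(c)] $t_i^{-1}w't_i$ with $\overline{w'}\in\langle c\rangle$, or
$t_iw't_i^{-1}$ with $\overline{w'}\in\langle u_i\rangle$.
\end{enumerate}

\begin{lemm}\label{L:Dist}
Every $V$-word~$w$ satisfies $\|\overline w\|\le\kappa|w|^\alpha$.
\end{lemm}

\begin{proof}
Put $\beta=1/\alpha<1$, so that $r^\beta=m$. For $v$ in~$\RR^m$, let $F(v)$ be
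the infimum of $\sum_{j=0}^m|n_j|^\beta$ over all expressions
$v=n_0c+n_1u_1+\cdots+n_mu_m$ with real coefficients. The function~$F$ is
subadditive and satisfies $\|v\|^\beta\le\kappa F(v)$.

The only linear relation among $c,u_1,\ldots,u_m$, up to a scalar, is
$u_1+\cdots+u_m=rc$. So the sums arising from the expressions of $nc$ and
of~$nu_i$ are respectively
\[
|n-rs|^\beta+m|s|^\beta=|n-rs|^\beta+|rs|^\beta
\quad\text{and}\quad
|n-s|^\beta+(m-1)|s|^\beta+|rs|^\beta,
\]
with $s$ real. Both are at least $|n|^\beta$, with equality for $s=0$. Hence we
have $F(nc)=F(nu_i)$. An induction using (a), (b), (c) now gives
$F(\overline w)\le\kappa|w|$, and the result follows.
\end{proof}

\begin{prop}\label{P:Dehn}
The Dehn function of $G$ is equivalent to~$n^{2\alpha}$.
\end{prop}

\begin{proof}
We begin with the upper bound. For each $v$ in~$V$, choose a word~$\sigma(v)$
in the letters of~$V$ that represents~$v$, has length at most $\kappa\|v\|$,
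and follows the straight segment from $0$ to~$v$, run at constant speed, within
a uniformly bounded distance. We take $\sigma(nc)=c^n$ and
$\sigma(nu_i)=u_i^n$. Then we have
\begin{equation}\label{E:Tria}
\Area\bigl(\sigma(v)\sigma(v')\sigma(v+v')^{-1}\bigr)\le\kappa\|v\|\,\|v'\|.
\end{equation}
Indeed, this is clear if $v$ or~$v'$ is zero. Otherwise, a grid of lines
parallel to $v$ and~$v'$ cuts the corresponding triangle into
$O(\|v\|\,\|v'\|)$ cells of bounded diameter. Approximating the grid in~$\ZZ^m$
gives~\eqref{E:Tria}.

For a $V$-word~$w$, put $E(w)=\Area(w\,\sigma(\overline w)^{-1})$. We prove
$E(w)\le\lambda|w|^{2\alpha}$ by induction on $n=|w|$, for a large enough
constant~$\lambda$. The empty word and type~(a) are clear. For type~(b), with
factors of lengths $n_1$ and~$n_2$, Lemma~\ref{L:Dist} and~\eqref{E:Tria} give
\[
E(w)\le\lambda n_1^{2\alpha}+\lambda n_2^{2\alpha}+\kappa n_1^\alpha n_2^\alpha
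\le\lambda(n_1^\alpha+n_2^\alpha)^2\le\lambda n^{2\alpha}.
\]
For type~(c), we replace $w'$ with $\sigma(\overline{w'})$, and then use the
relation $t_i^{-1}ct_i=u_i$ at most $\kappa n^\alpha$ times. This gives
$E(w)\le\lambda(n-2)^{2\alpha}+\kappa n^\alpha$, which suffices because we have
$n^{2\alpha}-(n-2)^{2\alpha}\ge2n^{2\alpha-1}\ge2n^\alpha$. The case
$\overline w=1$ is the upper bound.

For the lower bound, define $W_0=c$ and
$W_{j+1}=\prod_{i=1}^m t_i^{-1}W_jt_i$. The word~$W_j$ represents~$c^N$ with
$N=r^j$, and its length is at most~$5m^j$. The word $U_j=t_1^{-1}W_jt_1$
represents~$u_1^N$. So $R_j=W_jU_jW_j^{-1}U_j^{-1}$ represents~$1$ and has
length at most~$\kappa m^j$.

We define a map $\pi:G\to V$ as follows. It is the identity on~$V$. Each strip
adjacent to~$V$ meets~$V$ in an axis, which lies on a straight line. We choose
a point of that axis and send to it all elements of $G\setminus V$ that lie
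beyond this strip in~$T$. For a loop~$\omega$ in the Cayley graph, let
$I(\omega)$ be the integral of $\xi_1\,d\xi_2$ along the polygon joining the
images of its vertices, where $\xi_1,\xi_2$ are the first two coordinates
of~$\RR^m$.

A loop labelled by a defining relator either lies in~$V$ or has its image on a
straight line. So $I$ is uniformly bounded on such loops, and we deduce
$|I(\omega)|\le\kappa\Area(\omega)$ for every loop~$\omega$.

For $j\ge1$, the word~$R_j$ is a product of $V$-words of the form
$t_i^{-1}W_l^{\pm1}t_i$. In each of these, every nonempty proper prefix has
negative total exponent in the letters $t_1,\ldots,t_m$. So its path meets~$V$
only at its ends, its image under~$\pi$ lies on a straight line, and it
contributes to~$I$ as the segment between its ends does. Thus $I(R_j)$ is the
integral along a quadrilateral with vertices $0$, $Nc$, $Nc+Nu_1$, $Nu_1$,
whose opposite sides are polygonal paths that are translates of one another.
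This integral is the determinant of the first two coordinates of $Nc$
and~$Nu_1$, namely~$-kN^2$. As $N^2=(m^j)^{2\alpha}$, the lower bound follows.
\end{proof}

Propositions~\ref{P:Snow} and~\ref{P:Dehn} prove Theorem~\ref{T:Dehn}. Taking
for $m$ and~$r$ powers of~$2$ gives every rational exponent larger than~$2$.
None of these groups is quasi-isometric to a Garside group.

\end{document}
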